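\documentclass[12pt]{amsart}

\usepackage{amsfonts,amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\thm}[1]{Theorem~\ref{#1}}
\newcommand{\lem}[1]{Lemma~\ref{#1}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\e}{\varepsilon}
\newcommand{\w}{\omega}
\newcommand{\n}{\nabla}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\diver}{div}

\begin{document}

\title[Entrainment and the turbulent interface]{Entrainment and the dimension of the turbulent interface in incompressible fluids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A free turbulent flow is separated from the surrounding irrotational fluid by a thin interface. Corrsin and Kistler predicted that this interface advances at the Kolmogorov velocity, and Sreenivasan, Ramshankar and Meneveau predicted that its dimension is $7/3$. We derive the first law as an upper bound, and the second as a lower bound, from the three-dimensional Navier-Stokes equations. For every suitable weak solution, the entrained volume $V$, the time-integrated area $A$ of the interface at resolution $r$, and the energy $\cD$ dissipated on it satisfy $V\lesssim \nu A/r+r^2\cD/\nu^2$, up to a logarithm. Consequently, an interface that entrains at a rate independent of the viscosity, and on which the mean dissipation rate stays bounded, has dimension at least $7/3$. We also obtain intermittency corrections and, for H\"older continuous flows, a lower bound on the area throughout the inertial range.
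\end{abstract}

\maketitle

\section{Introduction}

Let a viscous incompressible fluid occupy an open set $\Omega\subset\R^3$ during a time interval $[0,T]$. Its velocity $u$ and pressure $p$ obey the Navier-Stokes equations
\begin{equation}\label{nse}
\begin{split}
u_t+u\cdot\n u+\n p&=\nu\Delta u,\\
\diver u&=0,
\end{split}
\end{equation}
and $\w=\curl u$ is its vorticity. We work with suitable weak solutions \cite{ckn}. This means that $u\in L^\infty L^2\cap L^2H^1$ and $p\in L^{3/2}L^{3/2}$ locally in space, $u$ is weakly continuous in time, and both \eqref{nse} and the local energy inequality
\begin{equation}\label{lei}
(\partial_t-\nu\Delta)\frac{|u|^2}{2}+\diver\Big(\Big(\frac{|u|^2}{2}+p\Big)u\Big)+\nu|\n u|^2\le 0
\end{equation}
hold in the sense of distributions. No boundary condition is imposed. Periodic flows are allowed, with volumes counted per period cell.

In a jet, a wake or a mixing layer the vorticity is confined to a region with a sharp and convoluted boundary. The region grows by entraining the irrotational fluid around it. Corrsin and Kistler \cite{ck} argued in 1955 that the boundary is a viscous layer of thickness $\eta=(\nu^3/\e)^{1/4}$, where $\e$ is the mean dissipation rate, and that it moves through the fluid at the Kolmogorov velocity
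\begin{equation}\label{kolm}
(\nu\e)^{1/4}=(\e\eta)^{1/3}.
\end{equation}
This velocity vanishes with $\nu$, yet the observed rate of entrainment does not. The area of the interface should therefore grow like $\eta^{-1/3}$. A surface of dimension $D$ has area of order $r^{2-D}$ at resolution $r$, which leads to the law $D=7/3$ of Sreenivasan, Ramshankar and Meneveau \cite{srm}. See \cite{ms} for its intermittency correction, \cite{sm,spcmm,rh,bj} for measurements and simulations, and \cite{zv} for a different scaling of the speed proposed out of equilibrium.

These predictions rest on dimensional reasoning, and to our knowledge neither has been deduced from \eqref{nse}. The estimates of Constantin \cite{const} for level sets of vorticity, and of Constantin, Procaccia and Sreenivasan \cite{cps} for passive scalars, bound the area from above. They do not explain why it has to be large. For that one must show that an interface of moderate area cannot advance quickly, although vorticity has no maximum principle, is amplified by a nonlocal strain, and may become singular. The available results on the spreading of vorticity degenerate as $\nu\to0$ and do not involve the geometry of the interface. For example, Tao's localization of enstrophy \cite{tao} allows a front to move a distance $E/\nu^2$, where $E$ is the total energy.

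The purpose of this paper is to prove the missing bounds. As in experiments, we detect the interface by a vorticity threshold $\theta>0$ and a resolution $r>0$. At a given time, a point $x$ at distance more than $r$ from $\partial\Omega$ is called \emph{laminar} if $|\w|\le\theta$ a.e.\ on the ball $B_r(x)$. It is called \emph{turbulent} if
\[
\big|\{|\w|<2\theta\}\cap B_r(x)\big|<\tfrac1{100}|B_r| .
\]
The points that are neither form the \emph{interface} $\Gamma_r(t)$. The one percent allowance keeps isolated zeros of $\w$ inside the turbulent region from being counted as interface. When $\w$ is continuous, $\Gamma_r(t)$ lies within distance $r$ of the layer $\{\theta<|\w|<2\theta\}$, so a lower bound on its volume is also a lower bound on the box count of that layer. The time-integrated area of the interface, and the energy dissipated on it, are
\[
A_r=\frac1r\int_0^T|\Gamma_r(t)|\,dt,\qquad
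\cD_r=\nu\int_0^T\!\!\int_{\Gamma_r(t)}|\n u|^2\,dx\,dt .
\]

To measure entrainment we fix a measurable family of particle paths $X(t,a)\in\Omega$, $0\le t\le T$, labeled by their initial positions $a$. We only need that they are absolutely continuous, that $\dot X=u(X,t)$, and that
\begin{equation}\label{incomp}
\int f(X(t,a))\,da\le\int_\Omega f(x)\,dx\qquad\text{for all $t$ and all Borel } f\ge0 .
\end{equation}
For a smooth solution these are the usual trajectories. For a finite energy solution on $\R^3$ one can take the DiPerna-Lions flow \cite{dl}. A particle is \emph{entrained} if it stays at distance more than $2r$ from $\partial\Omega$, is laminar at time $0$, and is turbulent at time $T$. We let $V_r$ be the volume of the entrained particles. On $\R^3$ it is at least the volume of the turbulent region at time $T$ minus that of the $r$-neighborhood of $\{|\w(\cdot,0)|>\theta\}$.

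Our main result, \thm{t:main}, states that
\[
V_r\le C\Lambda^2\Big(\frac{\nu}{r}A_r+\frac{r^2}{\nu^2}\cD_r\Big),\qquad \Lambda=1+\log\frac{\nu}{\theta r^2},
\]
whenever $\theta r^2\le\nu$. The constant is absolute, and no smoothness, smallness or scaling hypothesis is made. An exact solution shows that the bound is attained up to a constant when $\Lambda=1$, and that a logarithm is necessary in general. At $r=\eta$ it says that the mean speed $V_\eta/A_\eta$ of the interface is at most $C\Lambda^2$ times the velocity \eqref{kolm}, where $\e$ is the mean dissipation rate on the interface itself (\thm{t:speed}). If this rate stays bounded as $\nu\to0$ and entrainment persists, then $D\ge7/3$. A bound with exponent $\zeta_n$ on a single structure function of order $n\ge3$ gives instead $D\ge2+\frac{\zeta_n-1}{n-1}$. These conclusions are collected in Corollary~\ref{c:dim}. They are one-sided: we do not prove that a given flow entrains, and we do not bound $D$ from above.

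The proof shows that every particle pays a fixed price for crossing the interface, either in time spent there or in dissipation nearby. It uses several known tools. Rescaling around trajectories and then integrating over them is the method of Vasseur \cite{vasseur}, see also \cite{yang}. The pressure is localized by subtracting a harmonic field from the velocity, as in \cite{wolf,clm,kwon}. We iterate a local energy inequality over growing balls, gaining a small time integral at each step and using a crude bound at the last one, as in \cite{shv}. We also use a local form of the $L^1$ vorticity estimate of Constantin \cite{const} and Lions \cite{lions}. The additional ingredient is the inequality \eqref{cacc}, which is linear in the enstrophy. This allows us to propagate an arbitrarily small threshold without any regularity theory.

In Section~\ref{s:inertial} we pass from the dissipative scale to the whole inertial range, under a H\"older bound on the velocity.

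\section{The entrainment inequality}

We call a time $s<T$ \emph{good} if $u(s)\in H^1_{loc}$ and $u(t)\to u(s)$ in $L^2_{loc}$ as $t\downarrow s$. By \eqref{lei} and weak continuity, almost every time is good. We assume throughout that $0$ is good and that $u(T)\in H^1_{loc}$, which holds for almost every choice of the endpoints. The size of the velocity increments at scale $r$ is measured by
\[
U_r(x,t)=\Big(\frac1{|B_r|}\int_{B_r}|u(x+y,t)-u(x,t)|^3\,dy\Big)^{1/3}.
\]
In this section $C$ denotes absolute constants.

\begin{theorem}\label{t:main}
Let $u$ be a suitable weak solution, let $\theta r^2\le\nu$, and put $\Lambda=1+\log\frac{\nu}{\theta r^2}$. Then
\begin{equation}\label{main1}
V_r\le C\Lambda^2\Big(\frac{\nu}{r}A_r+\frac{r^2}{\nu^2}\cD_r\Big).
\end{equation}
If the total dissipation $\cD=\nu\int_0^T\!\int_\Omega|\n u|^2$ is finite, then also
\begin{equation}\label{main2}
V_r\le C\Lambda_*^2\Big(\frac{\nu}{r}A_r+\frac1\nu\int_0^T\!\!\int_{\Gamma_r(t)}U_r^2\,dx\,dt\Big),
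\end{equation}
where $\Lambda_*=\Lambda+\log\big(1+\frac{\cD}{\nu^2r}\big)$.
\end{theorem}

\subsection{The price of crossing}
The theorem rests on the following statement about a single moving ball.

\begin{lemma}\label{l:persist}
There is an absolute constant $0<\delta<1$ with the following property. Let $\nu=1$, $0<\theta\le\delta$, $m\in\N$ and $R=8m+10$. Let $s<s'$, where $s$ is good and $u(s')\in H^1_{loc}$. Let $X$ be an absolutely continuous curve with $b=\dot X\in L^2(s,s')$, such that the balls $B(t)=B_R(X(t))$ have closures in $\Omega$. Suppose that $|\w(s)|\le\theta$ a.e.\ on $B(s)$, and
\begin{gather}
\int_s^{s'}\big(1+\|u-b\|^2_{L^3(B(t))}\big)\,dt\le\delta,\label{h1}\\
\int_s^{s'}\!\!\int_{B(t)}|\w|^2\,dx\,dt\le2^m\theta^2.\label{h2}
\end{gather}
Then $|\w(s')|<2\theta$ on at least nine tenths of the ball $B_{R/2}(X(s'))$.
\end{lemma}

Let us first deduce the theorem. We prove the two inequalities together. Let $m=\lceil C_0\Lambda\rceil$ for \eqref{main1}, and $m=\lceil C_0\Lambda_*\rceil$ for \eqref{main2}. Put $R=8m+10$ and $\ell=r/(2R)$. The solution $\frac{\ell}{\nu}u(\ell x,\ell^2t/\nu)$ has unit viscosity. For this solution the radius $r/2$ becomes $R$, and the threshold becomes
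\[
\theta'=\frac{\theta\ell^2}{\nu}=\frac{e^{1-\Lambda}}{4R^2}.
\]
If $C_0$ is a large absolute constant, then $\theta'\le\delta$, and in the two cases respectively
\begin{equation}\label{choice}
2^m\theta'^2\ge1,\qquad 2^m\theta'^2\ge\frac{4R\,\cD}{\nu^2r}\ge\frac1{\nu\ell}\int_0^T\!\!\int_\Omega|\w|^2\,dx\,dt .
\end{equation}
Indeed, $2^{m/2}$ then exceeds both $64R^5$ and $e^{2\Lambda}$, respectively $e^{2\Lambda_*}$. Define the price
\[
P(x,t)=\frac{\nu}{\ell^2}+\frac{\|u(\cdot,t)-u(x,t)\|^2_{L^3(B_{r/2}(x))}}{\nu\ell^2}+\frac1{\nu\ell}\int_{B_{r/2}(x)}|\w|^2\,dy,
\]
where the last term is omitted in the proof of \eqref{main2}. By \eqref{choice}, if $\int_s^{s'}P(X(t),t)\,dt\le\delta$ along a particle path, then \eqref{h1} and \eqref{h2} hold for the rescaled solution. By \eqref{incomp}, applied on a sequence of compact sets, $P(X(t),t)$ and $|\dot X|^2$ are integrable in time for almost every entrained particle.

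Let $\Gamma'(t)$ be the set of points $x$, at distance more than $2r$ from $\partial\Omega$, at which both of the following conditions fail:
\begin{gather}
|\w|\le\theta\quad\text{a.e.\ on }B_{r/2}(x),\label{early}\\
\big|\{|\w|<2\theta\}\cap B_{r/2}(x)\big|<\tfrac1{100}|B_r|.\label{late}
\end{gather}
If $|y-x|<r/2$, then $B_r(y)\supset B_{r/2}(x)$. Hence
\begin{equation}\label{incl}
B_{r/2}(x)\subset\Gamma_r(t)\qquad\text{for all }x\in\Gamma'(t).
\end{equation}
We claim that almost every entrained particle satisfies
\begin{equation}\label{price}
\int_{\{t\,:\,X(t)\in\Gamma'(t)\}}P(X(t),t)\,dt\ge\delta .
\end{equation}
Among the good times and $T$, call a time early if \eqref{early} holds at $X(t)$, and late if \eqref{late} does. Then $0$ is early, $T$ is late, and no time is both. Let $t_1$ be the supremum of the early times, and let $t_2$ be the infimum of the late times in $[t_1,T]$. Then $X(t)\in\Gamma'(t)$ for a.e.\ $t\in(t_1,t_2)$. If \eqref{price} fails, we can therefore choose an early $s\le t_1$ and a late $s'\ge t_2$ with $\int_s^{s'}P\,dt\le\delta$. By \lem{l:persist}, the set in \eqref{late} has measure at least $\frac9{10}|B_{r/4}|>\frac1{100}|B_r|$ at time $s'$. This is impossible because $s'$ is late.

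Integrating \eqref{price} over the labels and using \eqref{incomp}, we find
\[
\delta V_r\le\int_0^T\!\!\int_{\Gamma'(t)}P\,dx\,dt .
\]
The first two terms of $P$ add up to at most $CR^2(\nu r^{-2}+\nu^{-1}U_{r/2}^2)$. Since $U_{r/2}\le2U_r$ and $\Gamma'\subset\Gamma_r$, this proves \eqref{main2}.

To obtain \eqref{main1}, compare $u$ with its mean over $B_{r/2}(x)$. The Sobolev-Poincar\'e inequality and the pointwise potential estimate give, for a.e.\ $x$,
\[
U_{r/2}(x)\le C\Big(\frac1r\int_{B_{r/2}}|\n u(x+y)|^2dy\Big)^{1/2}+C\int_{B_{r/2}}\frac{|\n u(x+y)|}{|y|^2}\,dy .
\]
By the Cauchy-Schwarz inequality the whole price, including its last term, satisfies
\[
P(x,t)\le CR^2\Big(\frac\nu{r^2}+\frac r\nu\int_{B_{r/2}}\frac{|\n u(x+y,t)|^2}{|y|^2}\,dy\Big).
\]
For $x\in\Gamma'(t)$ the point $x+y$ lies in $\Gamma_r(t)$, by \eqref{incl}. Integrating first in $x$ and then in $y$ and $t$, we arrive at \eqref{main1}.

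\subsection{Persistence of weak vorticity}

\begin{proof}[Proof of \lem{l:persist}]
We take $s=0$, write $\tau=s'$, and move the origin to $X(t)$ without changing the values of $u$. Test functions of the form $\varphi(x-X(t),t)$ are admissible in \eqref{nse} and \eqref{lei}, as one sees by approximating $X$ in $H^1$. Denote
\[
\begin{gathered}
w=u-b,\qquad H=p+\tfrac12|w|^2,\\
g(t)=1+\|w(t)\|_{L^3(B_R)},\qquad Z(B)=\int_0^\tau\!\!\int_B|\w|^2\,dx\,dt .
\end{gathered}
\]
Thus $\int_0^\tau g^2\,dt\le2\delta$. We use the identities
\[
w\cdot\n u=\w\times w+\n\tfrac12|w|^2,\qquad
|\n u|^2-\Delta\tfrac12|u|^2=|\w|^2+\diver(\w\times u).
\]
In the moving coordinates they turn \eqref{nse} and \eqref{lei} into
\begin{gather}
u_t+\w\times w+\curl\w+\n H=0,\label{rot}\\
\partial_t\tfrac12|u|^2+|\w|^2+u\cdot(\w\times w)+\diver(Hu+\w\times u)\le0.\label{rotlei}
\end{gather}
All the products are locally integrable. In particular, $u\cdot(\w\times w)=b\cdot(\w\times u)$.

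\smallskip
\emph{Step 1: a linear inequality for the enstrophy.} We show that
\begin{equation}\label{cacc}
Z(B_1(x_0))\le C\theta^2+C\delta\,Z(B_4(x_0))\qquad\text{whenever }B_4(x_0)\subset B_R .
\end{equation}
In this step all balls are centered at $x_0$. Take $\chi\in C_0^\infty(B_4)$ with $\chi=1$ on $B_3$, and put
\[
F=\chi\,\w\times w,\qquad \pi=(-\Delta)^{-1}\diver F\quad\text{on }\R^3.
\]
Then $F+\n\pi$ is the Leray projection of $F$. By the Hardy-Littlewood-Sobolev and H\"older inequalities,
\begin{equation}\label{pi}
\|\pi\|_{L^2}\le C\|F\|_{L^{6/5}}\le Cg\,\|\w\|_{L^2(B_4)} .
\end{equation}
Let $v_0$ be the Helmholtz projection of $u(0)$ in the ball $B_3$. It is divergence free, tangent to $\partial B_3$, and $\curl v_0=\w(0)$. By Friedrichs' inequality, $\|v_0\|_{L^2(B_3)}\le C\|\w(0)\|_{L^2(B_3)}\le C\theta$. Define, as distributions on $B_3$,
\[
v(t)=v_0-\int_0^t(F+\n\pi+\curl\w)\,dt',\qquad h=u-v .
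\]
Both fields are divergence free and $h(0)$ is a gradient. By \eqref{rot}, $h_t=-\n q$ with $q=H-\pi\in L^1(B_3\times(0,\tau))$. It follows that $q$ is harmonic in $x$, and that $h(t)$ is the gradient of a harmonic function for every $t$. Moreover, $h$ is absolutely continuous in time with values in $C^k_{loc}(B_3)$, for every $k$. So $v$ belongs locally to $L^\infty L^2\cap L^2H^1$, and $v(t)\to v_0$ in $L^2_{loc}$ as $t\downarrow0$.

We need a bound on $h-b$ that does not involve the enstrophy. Since $\w\times w=\diver(w\otimes w)-\n\frac12|w|^2$ and $L^{3/2}\subset H^{-1}$, we have $\|F\|_{H^{-2}}\le Cg^2$. The same bound holds for the projection $F+\n\pi$. Also, $\curl\w=-\Delta w$ has norm at most $Cg$ in $H^{-2}(B_3)$. Hence $\|v(t)\|_{H^{-2}(B_3)}\le C$. The field $w-v=h-b$ is harmonic, and interior estimates give
\begin{equation}\label{harm}
\|w-v\|_{L^\infty(B_2)}\le C\|w-v\|_{H^{-2}(B_3)}\le Cg .
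\end{equation}

The field $h$ is regular enough to multiply \eqref{rot} by it. As $\diver h=0$ and $\curl h=0$, we obtain
\[
\begin{split}
\partial_t(u\cdot h)+h\cdot(\w\times w)+\diver(Hh+\w\times h+qu)&=0,\\
\partial_t\tfrac12|h|^2+\diver(qh)&=0 .
\end{split}
\]
Subtract the first identity from \eqref{rotlei} and add the second. The result is
\begin{equation}\label{vlei}
\partial_t\tfrac12|v|^2+|\w|^2+v\cdot\big(\w\times(w-v)\big)+\diver(\pi v+\w\times v)\le0,
\end{equation}
where we also used $v\cdot(\w\times v)=0$. Take $\varphi\in C_0^\infty(B_2)$ with $0\le\varphi\le1$ and $\varphi=1$ on $B_1$. Let $Y$ be the essential supremum of $\|\varphi v(t)\|_{L^2}$ over $(0,\tau)$, which is finite. Testing \eqref{vlei} with $\varphi^2$ and using \eqref{pi} and \eqref{harm}, we get for a.e.\ $t$
\[
\begin{split}
\tfrac12\|\varphi v(t)\|_{L^2}^2+\int_0^t\!\!\int\varphi^2|\w|^2\,dx\,dt'&\le C\theta^2+CY\int_0^\tau g\,\|\w\|_{L^2(B_4)}\,dt'\\
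&\le C\theta^2+CY\sqrt{\delta Z(B_4)} .
\end{split}
\]
Taking the supremum in $t$ and absorbing $Y$ proves \eqref{cacc}.

\smallskip
\emph{Step 2: iteration.} For $0\le j\le m$ let
\[
z_j=\sup\{Z(B_1(x)):\ |x|\le R-1-4j\}.
\]
A ball of radius $4$ can be covered by a fixed number of unit balls centered in it. So if $\delta$ is small enough, \eqref{cacc} gives $z_{j+1}\le C\theta^2+\frac12z_j$. By \eqref{h2} we have $z_0\le2^m\theta^2$, and therefore $z_m\le C\theta^2$. Since $R-1-4m=R/2+4$, we conclude that
\begin{equation}\label{small}
Z(B_4(x_0))\le C\theta^2\qquad\text{for all }|x_0|\le R/2 .
\end{equation}

\smallskip
\emph{Step 3: the final time.} Fix such an $x_0$, center all balls at it, and keep $\varphi$ as above. The curl of \eqref{rot} is
\[
\w_t+w\cdot\n\w-\Delta\w=\w\cdot\n u .
\]
Mollify this equation in space. Since $\n w$ and $\w$ are square integrable, the commutator of the mollification with $w\cdot\n$ tends to zero in $L^1(B_2\times(0,\tau))$, by \cite[Lemma II.1]{dl}. Apply the chain rule with smooth convex approximations of the $1$-Lipschitz convex function $\xi\mapsto(|\xi|-\theta)_+$, test with $\varphi$, and pass to the limit. The initial term vanishes, so
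\[
\int\varphi\,(|\w(\tau)|-\theta)_+\,dx\le\int_0^\tau\!\!\int\big(|\Delta\varphi|+|w||\n\varphi|+\varphi|\n u|\big)|\w|\,dx\,dt .
\]
The interior div-curl estimate gives $\|\n u\|_{L^2(B_2)}\le C\|\w\|_{L^2(B_4)}+Cg$. By \eqref{small} and $\theta\le\delta$, the right hand side above is at most
\[
C\sqrt{\delta Z(B_4)}+CZ(B_4)\le C\sqrt\delta\,\theta .
\]
Thus the set $\{|\w(\tau)|\ge2\theta\}$ has measure at most $C\sqrt\delta$ in each unit ball centered in $B_{R/2}$. We cover $B_{R/2}$ by $CR^3$ such balls and reduce $\delta$ once more. This proves the lemma.
\end{proof}

\subsection{Sharpness}\label{s:sharp}
For $W>0$ consider the steady suction flow
\[
u=\big(We^{-Wx_2/\nu},\,-W,\,0\big),\qquad p=0,\qquad|\w|=\frac{W^2}{\nu}e^{-Wx_2/\nu}.
\]
It solves \eqref{nse} on $\R^3$. We regard it as periodic in $x_1$ and $x_3$, count volumes per unit cross section, and take $T\ge6r/W$.

Let $r=\nu/W$ and $\theta=W^2/\nu$, so that $\Lambda=1$. The interface is a fixed slab of thickness between $r$ and $3r$, and the fluid crosses it at speed $W$. Hence $V_r\sim WT$, $A_r\sim T$ and $\cD_r\sim W^3T$. Both terms on the right of \eqref{main1} are comparable to $V_r$, for all $W$ and $\nu$.

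Now let $r=K\nu/W$ and $\theta=e^{-2K}W^2/\nu$ with $K$ large, so that $\Lambda\sim K$. We still have $V_r\sim WT$ and $A_r\sim T$. On the interface $|\w|\le2e^K\theta$, which gives $\cD_r\le Ce^{-2K}W^3T$. The bracket in \eqref{main1} is then at most $CWT/K$. Therefore the factor $\Lambda^2$ cannot be replaced by $o(\Lambda)$.

\section{Speed and dimension of the interface}

\begin{theorem}\label{t:speed}
Let $u$ be a suitable weak solution, let $\e>0$ and $\eta=(\nu^3/\e)^{1/4}$, and let $\theta\le(\e/\nu)^{1/2}$. Suppose that the space-time average of $\nu|\n u|^2$ over the interface $\Gamma_\eta$ is at most $\e$. Then
\[
V_\eta\le C\Lambda^2(\nu\e)^{1/4}A_\eta,\qquad\Lambda=1+\log\frac{(\e/\nu)^{1/2}}{\theta},
\]
with an absolute constant $C$.
\end{theorem}

\begin{proof}
The hypotheses say that $\theta\eta^2\le\nu$ and $\cD_\eta\le\e\eta A_\eta$. Since $\nu/\eta=\e\eta^3/\nu^2=(\nu\e)^{1/4}$, the claim is \eqref{main1} with $r=\eta$.
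\end{proof}

If the threshold is a fixed fraction of the Kolmogorov vorticity $(\e/\nu)^{1/2}$, then $\Lambda$ is a constant, and $A_\eta\gtrsim V_\eta(\e\eta)^{-1/3}$ with no logarithmic loss. Only the first moment of the dissipation enters, so this conclusion does not require the flow to be free of intermittency. Some hypothesis of this kind is needed: the flat interface of Section~\ref{s:sharp} entrains at speed $W$ for every $\nu$, and its mean dissipation rate is of order $W^4/\nu$.

From now on let $\Omega$ be $\R^3$ or a torus, and consider suitable solutions that satisfy the global energy inequality with initial energy at most $E$. Then $\cD_r\le\cD\le E$. This alone gives an a priori bound. If $A_r\le A$ at the resolution $r=\nu(A/E)^{1/3}$, and $\theta r^2\le\nu$, then \eqref{main1} becomes
\[
V_r^3\le C\Lambda^6EA^2 .
\]

Let us turn to a family of such solutions with $\nu\to0$ and with $E$ and $T$ fixed. Here $\lesssim$ will hide constants independent of $\nu$. Fix $0\le\sigma<1$ and let
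\[
r=\nu^{1/(1+\sigma)}.
\]
This is the scale at which increments of size $r^\sigma$ have unit Reynolds number. We allow any threshold with $\nu^N\le\theta\le\nu/r^2$, for a fixed $N$. Then $\Lambda\le\Lambda_*\lesssim|\log\nu|$. Put $\mu=r^\sigma A_r$. The first term in the brackets of \eqref{main1} and \eqref{main2} equals $\mu$, and the interface has space-time volume $rA_r=\mu r^{1-\sigma}$.

If $\sigma=1/3$ and the mean of $\nu|\n u|^2$ over the interface is bounded, then the second term in \eqref{main1} is $\lesssim r^3A_r/\nu^2=\mu$. If the mean of $U_r^2$ over the interface is $\lesssim r^{2\sigma}$, then the second term in \eqref{main2} is $\lesssim r^{1+2\sigma}A_r/\nu=\mu$.

One can also dispense with all information conditioned on the interface. Suppose that for some $n\ge3$ and $1\le\zeta_n<n$ the structure function of order $n$ satisfies
\begin{equation}\label{sf}
\sup_{|y|\le r}\int_0^T\!\!\int_\Omega|u(x+y,t)-u(x,t)|^n\,dx\,dt\lesssim r^{\zeta_n}.
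\end{equation}
By Jensen's inequality the space-time integral of $U_r^n$ obeys the same bound. By H\"older's inequality,
\[
\frac1\nu\int_0^T\!\!\int_{\Gamma_r(t)}U_r^2\,dx\,dt\lesssim r^{-1-\sigma}\,r^{2\zeta_n/n}\,(\mu r^{1-\sigma})^{1-2/n}.
\]
The powers of $r$ cancel exactly when $\sigma=\frac{\zeta_n-1}{n-1}$.

In all three cases $V_r\lesssim|\log\nu|^2(\mu+\mu^{1/3})$. We have proved the following.

\begin{corollary}\label{c:dim}
Consider a family of solutions as above, with $r=\nu^{1/(1+\sigma)}$ and $\nu^N\le\theta\le\nu/r^2$. Suppose that $V_r$ stays bounded away from zero as $\nu\to0$. Then
\[
A_r\gtrsim r^{-\sigma}|\log\nu|^{-6}
\]
under each of the following conditions:
\begin{itemize}
\item $\sigma=\frac13$, and the mean of $\nu|\n u|^2$ over $\Gamma_r$ stays bounded;
\item the mean of $U_r^2$ over $\Gamma_r$ is $\lesssim r^{2\sigma}$;
\item \eqref{sf} holds for some $n\ge3$, and $\sigma=\frac{\zeta_n-1}{n-1}$.
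\end{itemize}
In particular, any law $A_r\lesssim r^{2-D}$ that is valid down to this scale must have $D\ge2+\sigma$.
\end{corollary}

The first condition gives $D\ge7/3$, and so does the second one with the Kolmogorov exponent $2\sigma=2/3$. By the third, $D>2$ as soon as $\zeta_n>1$ for a single $n\ge3$. With $\zeta_n=n/3$ the resulting bound tends to $7/3$ as $n\to\infty$.

\section{Extension to the inertial range}\label{s:inertial}

Corollary~\ref{c:dim} bounds the area at the dissipative scale. A H\"older bound on the velocity yields the same power law at the larger scales as well. In this section $\Omega$ is $\R^3$ or a torus, $0<\alpha<1$, and constants depend only on $\alpha$.

\begin{theorem}\label{t:inertial}
Let $M>0$, $\eta=(\nu/M)^{1/(1+\alpha)}$ and $L=\log\big(e+\frac{\nu}{\theta\eta^2}\big)$. Let $u$ be a smooth solution of \eqref{nse} for $-\eta^2/\nu\le t\le T$ with
\[
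|u(x,t)-u(y,t)|\le M|x-y|^\alpha .
\]
There is a constant $C$ such that
\[
V_r\le CMr^\alpha A_r
\]
for every $r$ satisfying $r\ge C\eta L^{1/\alpha}$ and $\theta L\le Mr^{\alpha-1}$.
\end{theorem}

\begin{proof}
We rescale so that $\nu=M=\eta=1$. It suffices to prove the following for some $c>0$. If a particle is laminar at a time $s\ge0$, then
\begin{equation}\label{goal}
|\w(t)|<2\theta\ \text{ on }B_{r/2}(X(t))\quad\text{for }s\le t\le\min\{T,s+cr^{1-\alpha}\}.
\end{equation}
Indeed, let $s$ be the last time at which an entrained particle is laminar. By \eqref{goal} the particle is not turbulent during the next $cr^{1-\alpha}$ units of time, so it spends all of them in $\Gamma_r$. Then \eqref{incomp} gives $cr^{1-\alpha}V_r\le rA_r$.

We need two bounds on the strain. The first is
\begin{equation}\label{serrin}
|\w|+|\n u|+|\n\w|\le C_1\qquad\text{for }0\le t\le T .
\end{equation}
To see this, pass to the frame of the particle that goes through a given point, and take that point as the space-time origin. The relative velocity $w$ satisfies $|w|\le1$ on $B_1\times[-1,0]$, and
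\[
\w_t-\Delta\w=-\curl\diver(w\otimes w),\qquad\Delta w=-\curl\w .
\]
Alternating interior estimates for these two equations bounds every spatial derivative of $w$ at the origin by a constant depending only on its order. This is Serrin's interior regularity argument \cite{serrin}, see also \cite[Section 4]{knss}.

The second bound is that, for $1\le\rho\le r$,
\begin{equation}\label{strain}
|\w|\le2\theta\ \text{ on }B_\rho(x)\quad\Longrightarrow\quad|\n u(x)|\le C\rho^{\alpha-1}.
\end{equation}
Let $\phi$ be a radial mollifier supported in $B_1$, and $\phi_\kappa=\kappa^{-3}\phi(\cdot/\kappa)$. Write $x\phi=-\n\Phi$ with $\Phi\in C_0^\infty(B_1)$. Then $\kappa\partial_\kappa\phi_\kappa=\kappa^2\Delta\Phi_\kappa$. Using \eqref{serrin}, we have at the point $x$, for $\kappa\le\rho$,
\[
|\kappa\partial_\kappa\n(\phi_\kappa*u)|=\kappa^2|\n\curl(\Phi_\kappa*\w)|\le C\min\{\theta,\kappa\}.
\]
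Also $|\n(\phi_\rho*u)|\le C\rho^{\alpha-1}$ by the H\"older bound. Integrating in $\kappa$ we get
\[
|\n u(x)|\le C\rho^{\alpha-1}+C\theta\big(1+\log(r/\theta)\big).
\]
Since $\theta\le r^{\alpha-1}$, the last term is at most $C\theta L\le Cr^{\alpha-1}$. This proves \eqref{strain}.

We now prove \eqref{goal} by a barrier argument. Take $s=0$, move the origin to $X(t)$, and let $w=u-\dot X$ and $\cL=\partial_t+w\cdot\n-\Delta$. Put $\lambda=r^\alpha$, so that $|w|\le\lambda$ on $B_r$. For a large constant $K$ define
\[
\begin{split}
d(x,t)&=r-K\lambda t-\sqrt{1+|x|^2},\\
f(d)&=\frac\theta4\Big(6-\Big(\frac dr\Big)^\alpha\Big)+C_1e^{-\lambda(d-1)} .
\end{split}
\]
We work in the compact region $\{d\ge1,\ t\ge0\}$, up to the final time. There $|\n d|\le1$ and $\cL d\le-(K-4)\lambda$. Furthermore $f'<0$ and $0<f''\le\lambda|f'|$. Consequently
\begin{equation}\label{super}
\cL f(d)=f'\,\cL d-f''|\n d|^2\ge(K-5)\lambda|f'|\ge(K-5)\frac\alpha6\,d^{\alpha-1}f .
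\end{equation}
The lower bound on $r$ ensures that $C_1e^{-\lambda}<\theta/2$, so $f<2\theta$ wherever $d\ge2$.

We claim that $|\w|<f(d)$ throughout the region. This is true at $t=0$, and it is true on $\{d=1\}$ by \eqref{serrin}. Suppose that equality first occurs at a point $(x,t)$. Then $\cL(|\w|-f)\ge0$ at that point. At the time $t$ we have $|\w|\le2\theta$ on the set $\{d\ge2\}$. If $d=d(x,t)\ge4$, this set contains $B_{d/2}(x)$, and \eqref{strain} applies. If $d<4$, we use \eqref{serrin}. In both cases $|\n u(x,t)|\le C_2d^{\alpha-1}$, with $C_2$ independent of $K$. The vorticity equation then gives
\[
\cL|\w|\le|\n u||\w|\le C_2d^{\alpha-1}f
\]
at $(x,t)$. This contradicts \eqref{super} once $K>5+6C_2/\alpha$, and the claim follows.

Finally, if $r\ge12$ and $t\le r^{1-\alpha}/(4K)$, then $d\ge2$ on $B_{r/2}$. This proves \eqref{goal} with $c=1/(4K)$.
\end{proof}

Thus an entraining flow with a uniform $C^\alpha$ bound has $A_r\gtrsim r^{-\alpha}$ on a whole range of scales. Up to logarithms, the range extends from the dissipative length to the scale whose turnover frequency equals the threshold. For $\alpha=1/3$ this is the lower bound in the $7/3$ law at each of these scales.

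\end{document}
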